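\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vertii}[1]{\lVert #1 \rVert}
\newcommand{\vertiii}[1]{{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1 \rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}}
\newcommand{\size}[1]{\langle #1 \rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
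\numberwithin{equation}{section}

\begin{document}

\title[Analyticity at the contact line for the thin-film equation]{On analyticity at the contact line for the thin-film equation in the perfect wetting regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thin-film equation with mobility $h^n$ and zero contact angle near the edge of the film. For Navier slip ($n=2$), Gnann proved that perturbations of the traveling wave can be expanded to any prescribed finite order in $x$ and $x^\beta$, where $x$ measures the distance to the contact line and $\beta$ is irrational. The Sobolev norm and the smallness threshold required of the data depend on the order, and convergence of the expansion was left open.

\medskip

We prove that the expansion converges. The solution is jointly analytic in $(t,x,x^\beta)$ in a region $0\le x\le ct$, and the contact line is analytic in time. The data need only be small in the scale-invariant Lipschitz norm of the hodograph coordinate, and the solution is unique among those that stay small in this norm. For continuous data no smallness is needed if one restricts to short times. All results hold for every $n\in(\frac12,3)\setminus\{\frac32\}$.
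\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The free-boundary problem}
The subject of this paper is the problem
\begin{subequations}\label{tfe}
\begin{align}
\partial_t h+\partial_z\left(h^n\partial_z^3h\right)&=0 &&\text{for } t>0,\ z>Z_0(t),\label{tfe_a}\\
h=\partial_zh&=0 &&\text{for } t>0,\ z=Z_0(t),\label{tfe_b}\\
\lim_{z\searrow Z_0(t)}h^{n-1}\partial_z^3h&=\frac{\d Z_0}{\d t}(t) &&\text{for } t>0.\label{tfe_c}
\end{align}
\end{subequations}
Here $h$ is the height of a viscous film driven by surface tension, and $Z_0(t)$ is the position of the \emph{contact line}. Condition \eqref{tfe_b} prescribes a zero contact angle (\emph{perfect wetting}), and \eqref{tfe_c} says that the contact line is carried by the fluid velocity $V=h^{n-1}\partial_z^3h$. The exponent $n$ encodes the slip condition at the substrate. The case of main interest is $n=2$, which corresponds to Navier slip \cite{odb}. We assume throughout that
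\begin{equation}\label{range}
n\in\left(\tfrac12,3\right)\setminus\left\{\tfrac32\right\}.
\end{equation}

For $n=1$, solutions near the stationary parabola are smooth up to the contact line \cite{gko,gk}, and there is a theory for small Lipschitz data due to John \cite{john} and Seis \cite{seis}. For nonlinear mobilities smoothness fails in general. Giacomelli, Gnann, and Otto \cite{ggo} found that for $n\in(\frac32,3)$ the source-type profile is a traveling wave times an analytic function of $x$ and a power $x^\beta$. For the evolution problem with $n=2$, Giacomelli, Gnann, Kn\"upfer, and Otto \cite{ggko} proved well-posedness near the traveling wave in weighted Sobolev spaces, and Gnann \cite{gnann} obtained expansions in $x$ and $x^\beta$ of arbitrary finite order. Well-posedness was later extended to three-dimensional films by Gnann and Petrache \cite{gp}, and to all $n\in(1,3)\setminus\{\frac32\}$ by Gnann and Wisse \cite{gw}. Our aim is to show that the analyticity found in \cite{ggo} for a special solution is a property of the evolution itself, and that it is produced instantly from rough data.

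\subsection{Transformations}\label{ssec:trafo}
We use the coordinates of \cite{ggko,gw}. Let
\[
\nu:=\min\left\{2,\tfrac3n\right\}\qquad\text{and}\qquad m:=4-n\nu.
\]
The profile $y^\nu$ is a traveling wave if $n>\frac32$, in which case $m=1$. It is a stationary solution if $n<\frac32$, in which case $m\in(1,3)$. For increasing $h(t,\cdot)$ define the \emph{hodograph} coordinate $Z$ and further variables by
\begin{equation}\label{hodograph}
h(t,Z(t,y))=y^\nu,\qquad F:=Z_y^{-1},\qquad x:=m^{-4}y^m,\qquad D:=x\partial_x.
\end{equation}
Then $\partial_z=F\partial_y$ and $y\partial_y=mD$. With operators acting on everything to their right, \eqref{tfe_a} becomes
\begin{equation}\label{velocity}
Z_t=V+\nu^{-1}y\partial_yV,\qquad V=\nu y^{1-m}F(mD+\nu-2)F(mD+\nu-1)F.
\end{equation}
We differentiate in $y$ and use the identity
\[
F(D+a)F(D+b)F=\tfrac13\left(D^2+(a+2b)D+3ab\right)F^3-F(DF)^2.
\]
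For $G:=1/F=Z_y$ the outcome is
\begin{equation}\label{eq_G}
x\partial_tG=\MM(G):=\tfrac13p(D)G^{-3}-p_1(D)\left(G^{-5}(DG)^2\right),
\end{equation}
where $p:=p_1p_2$ and
\[
p_1(\zeta):=\left(\zeta+\tfrac{1-m}m\right)\left(\zeta+\tfrac{\nu+1-m}m\right),\qquad
p_2(\zeta):=\zeta^2+\tfrac{3\nu-4}m\zeta+\tfrac{3(\nu-1)(\nu-2)}{m^2}.
\]
If $n>\frac32$, the roots of $p_1$ are $-\nu$ and $0$, while $p_2(0)<0<3(\nu-1)^2=p_2(1)$. If $n<\frac32$, the roots of $p$ are $-\frac2m$, $\frac{m-3}m$, $0$, and $\frac{m-1}m$. In both cases
\begin{equation}\label{roots}
p(\zeta)=(\zeta-\gamma_1)(\zeta-\gamma_2)\,\zeta\,(\zeta-\beta)\qquad\text{with }\gamma_1\le\gamma_2<0<\beta<1.
\end{equation}
For $n=2$ we have $\beta=\frac{\sqrt{13}-1}4$, and \eqref{eq_G} is the equation studied in \cite{ggko,gnann}. Equation \eqref{eq_G} is invariant under $(t,x)\mapsto(\lambda t,\lambda x)$ for $\lambda>0$.

\medskip

We measure the deviation from the reference profile by three equivalent unknowns,
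\[
u:=F-1,\qquad v:=G-1,\qquad w:=\tfrac13\left(1-F^3\right).
\]
The results are stated for $u$, as in \cite{gnann}. The unknown $v$ keeps the divergence structure, which is needed for rough data:
\begin{equation}\label{eq_v}
x\partial_tv+p(D)v=\NN(v):=p(D)\Theta(v)-p_1(D)\left((1+v)^{-5}(Dv)^2\right),
\end{equation}
where $\Theta(v):=v-\frac13\left(1-(1+v)^{-3}\right)=O(v^2)$. The unknown $w$ makes the highest spatial derivative appear linearly, which is convenient at the contact line:
\begin{equation}\label{eq_w}
p(D)w=-x\partial_t\Phi(w)-p_1(D)\frac{(Dw)^2}{1-3w},\qquad \Phi(w):=(1-3w)^{-\frac13}-1=v.
\end{equation}

\subsection{Notation}
The relation $f\lesssim g$ means $f\le Cg$ with $C$ depending only on $n$, and $r\ll1$ means that $r$ lies below a positive threshold depending only on $n$. Further dependences are shown as subscripts. Functions may take complex values. For $\phi\in L^\infty(0,\infty)$ and $t>0$ we put
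\[
\size{\phi}_t:=\esssup_{x>0}\ \min\{1,x/t\}^{\frac18}\,|\phi(x)|\le\vertii{\phi}_{L^\infty}.
\]
The function $t^{1/8}\size{\phi}_t$ is nondecreasing. If $\phi(x)\to0$ as $x\to\infty$, then $\size{\phi}_t\to0$ as $t\to\infty$.

\subsection{Weighted H\"older norms}\label{ssec:norms}
Let $Q_r:=(-r^4,0]\times(-r,r)$, with coordinates $(\tau,\xi)$ and distance $|\tau-\tau'|^{1/4}+|\xi-\xi'|$. We denote by $\vertii{\cdot}_{C^0}$ the supremum norm, by $\vertii{\cdot}_{C^{1/2}}$ the H\"older norm of exponent $\frac12$ for this distance, and we set
\[
\vertii{\phi}_{C^{9/2}}:=\vertii{\partial_\tau\phi}_{C^{1/2}}+\sum_{j=0}^4\vertii{\partial_\xi^j\phi}_{C^{1/2}}.
\]
The sum of the H\"older seminorms of $\partial_\tau\phi$ and $\partial_\xi^4\phi$ on a cylinder $Q$ is written $\{\phi\}_Q$. On a cylinder $Q$ of fixed size we have the usual interpolation inequalities
\begin{equation}\label{interpol}
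\vertii{\phi}_{C^{9/2}}\lesssim\vertii{\phi}_{C^0}+\{\phi\}_Q,\qquad
\vertii{\partial_\xi^j\phi}_{C^\theta}\lesssim\vertii{\phi}_{C^0}^{1-\frac29(j+\theta)}\vertii{\phi}_{C^{9/2}}^{\frac29(j+\theta)}
\end{equation}
for $0\le j\le4$ and $\theta\in\{0,\frac12\}$.

\medskip

To a base point $(t,x)\in(0,\infty)^2$ we attach the chart
\[
v^{t,x}(\tau,\xi):=v\left(t+\min\{t,x\}\tau,\ xe^{\xi/\varrho}\right),\qquad \varrho:=\max\{1,x/t\}^{\frac14},\qquad(\tau,\xi)\in Q_{1/2}.
\]
In it $D=\varrho\partial_\xi$, and the equation $x\partial_tv+p(D)v=f$ takes the form
\begin{equation}\label{chart}
e^{\xi_0+\xi/\varrho}\partial_\tau\phi+\varrho^{-4}p(\varrho\partial_\xi)\phi=\psi
\end{equation}
with $\xi_0=0$, $\phi=v^{t,x}$, and $\psi=\varrho^{-4}f^{t,x}$. For $\varrho\ge1$ and $|\xi_0|\le1$, equation \eqref{chart} is uniformly parabolic on $Q_1$ and has uniformly smooth coefficients. By the interior Schauder estimates \cite{solonnikov,simon}, every bounded distributional solution on $Q_r$, $r\in\{\frac12,1\}$, therefore satisfies
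\begin{equation}\label{schauder}
\vertii{\phi}_{C^{9/2}(Q_{r/2})}\lesssim\vertii{\phi}_{C^0(Q_r)}+\vertii{\psi}_{C^{1/2}(Q_r)}.
\end{equation}

Fix $\sigma:=\frac34\beta$. For $\eta\in[0,1]$ let $\omega_\eta:=\eta+\min\{1,x/t\}^\sigma$, and define
\begin{align*}
[v]_{t,\eta}&:=\sup_{x>0}\omega_\eta^{-1}\vertii{v^{t,x}-v(t,x)}_{C^{9/2}(Q_{1/4})},\qquad
\vertii{v}_{t,\eta}:=\sup_{x>0}|v(t,x)|+[v]_{t,\eta},\\
\vertii{f}^*_{t,\eta}&:=\sup_{x>0}\omega_\eta^{-1}\varrho^{-4}\vertii{f^{t,x}}_{C^{1/2}(Q_{1/4})}+\sup_{x>t}\varrho^{-3}\left|\int_t^xf(t,x')\frac{\d x'}{x'}\right|.
\end{align*}
Given $T\in(0,\infty]$, we write $\vertiii{v}_\eta$ and $\vertiii{f}^*_\eta$ for the suprema of $\vertii{v}_{t,\eta}$ and $\vertii{f}^*_{t,\eta}$ over $0<t<T$. The solution space $\UU$ is the Banach space of functions on $(0,T)\times(0,\infty)$ that are locally of class $C^{9/2}$ and have finite norm $\vertiii{\cdot}_0$. Positive values of $\eta$ are needed only for uniqueness. For large data we also use
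\[
\vertiii{g}^\circ:=\sup_{0<t<T,\ x>0}(T/t)^{\frac14}\varrho^{-4}\vertii{g^{t,x}}_{C^{1/2}(Q_{1/4})}
\]
for functions $g$ \emph{that vanish for $x\le2T$}. If $T=\infty$, this means $g=0$ and $\vertiii{g}^\circ=0$.

\medskip

When the base point moves within the image of $Q_{1/2}$, the quantities $t$, $x$, $\varrho$, and $\omega_\eta$ change by bounded factors, and the chart changes by an affine map of bounded distortion. A H\"older norm on $Q_{1/2}$ is thus controlled by the norms on $Q_{1/4}$ at these base points, none of which is later than $t$.

\section{The main results}

\subsection{An analyticity result}
By \eqref{roots}, the bounded solutions of $p(D)u=0$ near $x=0$ are spanned by $1$ and $x^\beta$. The term $x\partial_t$ and the nonlinearity then generate the exponents
\[
K:=\{j+\beta k:\ j,k\in\N_0\}.
\]
In a formal series $\sum_{i\in K}u_i(t)x^i$, the coefficients $u_0$ and $u_\beta$ determine all others, and each additional power of $x$ costs one time derivative. This suggests proving analyticity in time first, and then reading the equation as a Cauchy problem in $x$ with data $(u_0,u_\beta)$. We follow this plan.

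\begin{definition}\label{def:solution}
A \emph{classical solution} on $(0,T)$ with initial datum $u^{(0)}$ is a real function $u>-1$ on $(0,T)\times(0,\infty)$, locally of class $C^{9/2}$, such that $G=(1+u)^{-1}$ solves \eqref{eq_G} and $G(t,\cdot)\to(1+u^{(0)})^{-1}$ in the sense of distributions as $t\searrow0$.
\end{definition}

Nothing is assumed about the derivatives of $u$ as $x\searrow0$, $x\to\infty$, or $t\searrow0$.

\begin{theorem}\label{th:main}
Let $n$ satisfy \eqref{range}. There are $\eps,c>0$ and $C\ge1$, depending only on $n$, such that the following holds for every real $u^{(0)}$ with
\[
\vertii{u^{(0)}}_{L^\infty(0,\infty)}\le\eps.
\]
\begin{itemize}
\item[(a)] There is a classical solution $u$ on $(0,\infty)$ with initial datum $u^{(0)}$ and $|u(t,x)|\le C\size{u^{(0)}}_t$. Any classical solution on an interval $(0,T)$ that has the same initial datum and is bounded in modulus by $C\eps$ coincides with $u$.
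\item[(b)] For every $t_0>0$ there is a holomorphic function $\bar u$ on the polydisc
\[
\left\{(t,x_1,x_2)\in\CC^3:\ |t-t_0|<2ct_0,\ |x_1|<2ct_0,\ |x_2|<(2ct_0)^\beta\right\}
\]
such that $|\bar u|\le C\size{u^{(0)}}_{t_0}$ and
\[
u(t,x)=\bar u\left(t,x,x^\beta\right)\qquad\text{for real $t$ with $|t-t_0|<2ct_0$ and }0<x<2ct_0.
\]
\item[(c)] There are real-analytic functions $u_i:(0,\infty)\to\R$, $i\in K$, such that
\begin{equation}\label{series}
u(t,x)=\sum_{i\in K}u_i(t)x^i\qquad\text{for }0<x\le ct.
\end{equation}
For all $t,x>0$ and all $l,N_0\in\N_0$ they satisfy
\begin{subequations}\label{bounds}
\begin{align}
\sum_{i\in K}\left|\frac{\d^lu_i}{\d t^l}(t)\right|(ct)^{i+l}&\le C\,l!\,\size{u^{(0)}}_t,\label{coeff}\\
\Big|u(t,x)-\sum_{i\in K,\ i<N_0}u_i(t)x^i\Big|&\le C\size{u^{(0)}}_t\left(\frac x{ct}\right)^{N_0}.\label{remainder}
\end{align}
\end{subequations}
\end{itemize}
\end{theorem}

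For short times, smallness can be traded for continuity.

\begin{theorem}\label{th:large}
Let $n$ satisfy \eqref{range}. Let $u^{(0)}$ be real, bounded, and uniformly continuous as a function of $\ln(1+x)$, with $\inf u^{(0)}>-1$. Then there is $T>0$ such that exactly one classical solution $u\in C([0,T);L^\infty(0,\infty))$ has $u(0,\cdot)=u^{(0)}$. For times in $(0,T)$ it has the properties {\rm(b)} and {\rm(c)} of Theorem~\ref{th:main}, with $\size{u^{(0)}}_t$ replaced by $1$ and with $c,C$ depending also on $u^{(0)}$.
\end{theorem}

\subsection{Discussion}
The closest earlier result is \cite[Th.~2.1]{gnann}, where $n=2$. It gives the expansion up to $O(x^{N_0})$, with $u_i(t)=o(t^{-i})$ and a remainder $o(t^{-N_0})x^{N_0}$ as $t\to\infty$. The datum must be small in a weighted Sobolev norm, and both the number of derivatives and the threshold depend on $N_0$. For this reason convergence is left undecided in \cite[Sec.~2.2]{gnann}.

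Theorem~\ref{th:main} contains this result. Indeed, the norm used there controls $\vertii{u^{(0)}}_{L^\infty}$ and forces $u^{(0)}(x)\to0$ as $x\to\infty$, so that $\size{u^{(0)}}_t\to0$. The solution of \cite{ggko,gnann} is continuous up to $t=0$, and its supremum is bounded by a multiple of the norm of the datum \cite[Lem.~3.6 and Th.~4.1 with $N_0=1$]{gnann}. It is bounded in time with values in $H^9_{\mathrm{loc}}(0,\infty)$, hence locally of class $C^{9/2}$ by the equation. By part~(a) it agrees with our solution once the datum is below a fixed threshold in the norm for $N_0=1$. Then \eqref{bounds} gives the conclusions of \cite[Th.~2.1]{gnann} for all $N_0$ at once, and \eqref{series} settles the question of convergence. By scaling, a lower bound for the radius of convergence that is uniform over our class of data can only be linear in $t$.

\medskip

The widest range of mobilities treated so far is $n\in(1,3)\setminus\{\frac32\}$, in \cite{gw}. That work gives well-posedness, stability, and partial regularity for data that are small in interpolation spaces of weighted Sobolev spaces. Here only $\vertii{u^{(0)}}_{L^\infty}$ has to be small. This norm is scale-invariant, and for small data it is equivalent to the Lipschitz seminorm of $Z(0,y)-y$. In particular $u^{(0)}$ may be discontinuous and need not have a limit at the contact line.

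For $n=1$, and in any dimension, John \cite{john} and Seis \cite{seis} treat Lipschitz data and prove analyticity in time and in the tangential directions. To our knowledge, well-posedness for Lipschitz data and analyticity of the contact line are new for $n\ne1$, as is convergence of the singular expansion beyond special solutions \cite{ggo,bgk}. The uniqueness statements of \cite{ggko,gw,john} refer to norms that contain derivatives of $u$, whereas Theorem~\ref{th:main}(a) involves $\sup|u|$ alone. Taranets and Chugunova \cite{tc} recently proved uniqueness of weak solutions in a class defined through pointwise bounds on $h\,\partial_z^2h/(\partial_zh)^2$. Neither uniqueness result contains the other.

\medskip

Several tools are borrowed. Coercivity of $p(D)$ in weighted $L^2$-spaces is the starting point of \cite{ggko,gw}. The scale-invariant fixed-point scheme follows Koch and Lamm \cite{kl}, and analyticity in time comes from Angenent's parameter trick \cite{angenent}; both are used in \cite{john}. Treating $x$ and $x^\beta$ as independent variables is the idea of \cite{ggo}. Our last step is a Fuchsian Cauchy--Kovalevskaya argument of the kind developed in \cite{bg,gt}. What is added here is a linear theory in supremum norms for the operator $x\partial_t+p(D)$, and the observation that one estimate of low order at the boundary, extended to complex times, replaces the hierarchy of higher-order estimates in \cite{gnann}.

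We do not treat $n=\frac32$, $n\le\frac12$, compactly supported droplets, or higher dimensions. The exponent $\frac18$ in $\size{\cdot}_t$ is chosen for convenience.

\subsection{Return to the original variables}
Let $u$ be as in either theorem. By part~(b) we may insert \eqref{series} in \eqref{velocity} and differentiate termwise. For $n<\frac32$ we have $y^{1-m}=(m^4x)^{-\beta}$, and $\beta$ is the least positive element of $K$. We find in both cases that $y\partial_yV\to0$ and $V\to V_0(t)$ as $y\searrow0$, where
\[
V_0=\begin{cases}\nu(\nu-1)(\nu-2)(1+u_0)^3&\text{if }n>\frac32,\\[2pt]
2(m^2-1)m^{-4\beta}(1+u_0)^2u_\beta&\text{if }n<\frac32.\end{cases}
\]
By \eqref{coeff}, $V_0$ is integrable at $t=0$. For $z_0\in\R$ put
\[
Z_0(t):=z_0+\int_0^tV_0\,\d t',\qquad Z(t,y):=Z_0(t)+\int_0^yG\,\d y'.
\]
The difference of the two sides of the first equation in \eqref{velocity} is independent of $y$ by \eqref{eq_G}, and it tends to zero as $y\searrow0$. Hence \eqref{hodograph} defines a solution $h$ of \eqref{tfe}. It attains its initial value locally uniformly, because $G$ is bounded above and below and converges weakly as $t\searrow0$. \emph{The contact line $Z_0$ is real-analytic for $t>0$.}

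Next, $\tilde z:=Z-Z_0=y\,\bar Z(t,y^m,y^{m\beta})$, where $\bar Z$ is analytic near $(t,0,0)$ and $\bar Z(t,0,0)=(1+u_0)^{-1}>0$. The map $(t,y_1,y_2)\mapsto(t,y_1\bar Z^m,y_2\bar Z^{m\beta})$ is an analytic local diffeomorphism, and it takes $(t,y^m,y^{m\beta})$ to $(t,\tilde z^m,\tilde z^{m\beta})$. Composing $\bar Z^{-\nu}$ with its inverse gives
\[
h(t,z)=\tilde z^{\nu}\,\bar h\left(t,\tilde z^m,\tilde z^{m\beta}\right)\qquad\text{for small }\tilde z=z-Z_0(t)>0,
\]
with $\bar h$ analytic and positive near $(t,0,0)$. For Navier slip this reads $h=\tilde z^{3/2}\,\bar h(t,\tilde z,\tilde z^\beta)$.

\subsection{Outline}
Section~\ref{sec:linear} is about the linear equation. We prove pointwise bounds for the resolvent and the solution operator, and deduce a maximal-regularity estimate (Proposition~\ref{prop:linear}). Section~\ref{sec:nonlinear} begins with two statements, one on well-posedness with a complex parameter (Proposition~\ref{prop:wellposed}) and one on convergence of the expansion (Proposition~\ref{prop:converge}). We derive both theorems from them in Section~\ref{ssec:nonmain} and prove them afterwards.

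\section{The linear problem}\label{sec:linear}

\subsection{The equation at the contact line}
Let $\alpha\in(\gamma_2,0)$ be a point where $p$ attains its maximum over $[\gamma_2,0]$. Then $p(\alpha)>0$ and $p''(\alpha)\le0$, so that
\begin{equation}\label{coercive}
\re p(\alpha+\mathrm ik)=p(\alpha)-\tfrac12p''(\alpha)k^2+k^4>0\qquad\text{for all }k\in\R.
\end{equation}
We fix $\delta:=\frac12\min\{-\alpha,1-\beta\}$. Thus $\gamma_2<\alpha<-\delta<0$ and $1-\delta>\beta$.

Let $H_4$ solve $p(\partial_s)H_4=0$ with $(H_4,H_4',H_4'',H_4''')(0)=(0,0,0,1)$, and let $H_2$ solve $p_2(\partial_s)H_2=0$ with $(H_2,H_2')(0)=(0,1)$. Put $\mathbf H_j:=(H_j,H_j')$. Since $\beta$ is the largest root of $p$ and is simple,
\begin{equation}\label{kernels}
|\mathbf H_4(s)|\lesssim\min\{s,1\}e^{\beta s},\qquad|\mathbf H_2(s)|\lesssim e^{\beta s}\qquad\text{for }s\ge0.
\end{equation}

\begin{lemma}\label{lem:boundary}
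Let $\kappa>\beta$. Suppose that $p(D)U=f+p_1(D)g$ on $(0,1)$ in the sense of distributions, with $|f|+|g|\le Mx^\kappa$ and $|U|\le Mx^{-\delta}$. Then $U=U_0+U_\beta x^\beta+\tilde U$ with constants $U_0,U_\beta$, where
\begin{equation}\label{variation}
(\tilde U,D\tilde U)(x)=\int_0^\infty\left(\mathbf H_4(s)f(e^{-s}x)+\mathbf H_2(s)g(e^{-s}x)\right)\d s.
\end{equation}
Moreover, $|U_0|+|U_\beta|\lesssim_\kappa M$ and $|\tilde U|+|D\tilde U|\lesssim_\kappa Mx^\kappa$.
\end{lemma}

\begin{proof}
By \eqref{kernels} the integral converges and obeys the stated bound. It is the variation-of-constants formula in the variable $\ln x$, so its first component $\tilde U$ solves the equation and its second component is $D\tilde U$. Thus $p(D)(U-\tilde U)=0$. As $U-\tilde U=O(x^{-\delta})$ and $-\delta>\gamma_2$, only the roots $0$ and $\beta$ contribute. Evaluation at $x=\frac14$ and $x=\frac12$ bounds the two coefficients.
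\end{proof}

\subsection{Coercivity and the resolvent}
Let $\ell:=(1+x)^{1/4}$ and $W_b:=x^{-\delta}(1+x)^{b+\delta}$ for $b\in\R$. We call a function $U$ on $(0,\infty)$ \emph{tempered} if $U/W_b$ is bounded for some $b$.

\begin{lemma}\label{lem:resolvent}
There is $\theta\in(\frac\pi2,\pi)$ with the following property. Let $\Sigma:=\{\lambda\ne0:|\arg\lambda|\le\theta\}$, and suppose that $\ell^{-4}|f_0|+\ell^{-3}|f_1|\le W_b$. Then for each $\lambda\in\Sigma$ the equation
\begin{equation}\label{resolvent}
\lambda xU+p(D)U=f_0+Df_1
\end{equation}
has exactly one tempered solution $U=:\RR(\lambda)(f_0+Df_1)$. It is holomorphic in $\lambda$ near $\Sigma$, with $\partial_\lambda U=-\RR(\lambda)(xU)$, and
\begin{equation}\label{res_est}
|U|+\ell^{-1}|DU|\lesssim_bW_b\qquad\text{for }\lambda\in\Sigma\text{ with }|\lambda|=1.
\end{equation}
\end{lemma}

We use a standard fact on exponential dichotomies \cite{coppel,palmer}. Let $A:\R\to\CC^{4\times4}$ be continuous, and assume that it has limits at $\pm\infty$, each with two eigenvalues of positive and two of negative real part. Then every bounded solution of $Y'=AY$ on $\R$ decays exponentially at both ends. If zero is the only bounded solution, then $\frac{\d}{\d\xi}-A:W^{1,\infty}(\R)\to L^\infty(\R)$ is invertible, and the inverse is an integral operator with exponentially decaying kernel.

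\begin{proof}[Proof of Lemma~\ref{lem:resolvent}]
Let $\lambda\in\CC\setminus(-\infty,0]$ and write $p(\zeta)=\zeta^4+c_3\zeta^3+c_2\zeta^2+c_1\zeta$. In this proof $\xi:=\int_1^x\ell\,\frac{\d x'}{x'}\in\R$, so that $D=\ell\partial_\xi$. The function $q:=\ell^{-2}D\ell$ tends to zero at both ends. For
\[
Y:=\left(U,\ \ell^{-1}DU,\ \ell^{-2}D^2U,\ \ell^{-3}(D^3U-f_1)\right)^\top,
\]
equation \eqref{resolvent} is equivalent to
\[
\partial_\xi Y=\begin{pmatrix}0&1&0&0\\0&-q&1&0\\0&0&-2q&1\\-\lambda x\ell^{-4}&-c_1\ell^{-3}&-c_2\ell^{-2}&-c_3\ell^{-1}-3q\end{pmatrix}Y+\begin{pmatrix}0\\0\\\ell^{-3}f_1\\\ell^{-4}(f_0-c_3f_1)\end{pmatrix}.
\]
Hence $Y/W_b$ solves a system with bounded inhomogeneity, whose matrix $A_\lambda$ is the one above minus $\partial_\xi\ln W_b$ times the identity. At $-\infty$ the limiting eigenvalues are $\gamma_1+\delta\le\gamma_2+\delta<0<\delta<\beta+\delta$. At $+\infty$ they are the fourth roots of $-\lambda$, which come in opposite pairs and are not purely imaginary. The quoted fact therefore applies.

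Consider a solution of the homogeneous equation with $U/W_b$ bounded. In the variable $\xi$ it solves a monic fourth-order equation with bounded coefficients, and $W_b$ varies by bounded factors on unit intervals. By interpolation on such intervals $Y/W_b$ is bounded, and so it decays exponentially in $\xi$. As $\xi\sim4x^{1/4}$ at infinity, $Y$ decays there faster than any power of $x$. Thus $Y/W_{b'}$ is bounded for every $b'$.

Let $\Lambda$ be the set of $\lambda\in\CC\setminus(-\infty,0]$ for which zero is the only tempered homogeneous solution. We have shown that, for any $b$, it is the set of those $\lambda$ for which $\partial_\xi-A_\lambda$ is invertible. Since $A_\lambda$ is affine in $\lambda$, the set $\Lambda$ is open and the inverse is holomorphic on it. By scaling in $x$, the set $\Lambda$ is a cone.

Suppose now that $\re\lambda\ge0$, $\lambda\neq0$, and that $U$ is a tempered homogeneous solution. Because $\alpha<-\delta$, the function $\phi(s):=e^{-\alpha s}U(e^s)$ lies in $H^4(\R)$. Testing its equation with $\bar\phi$ gives
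\[
\re\lambda\int_\R e^s|\phi|^2\,\d s+\int_\R\re p(\alpha+\mathrm ik)\,|\hat\phi(k)|^2\,\d k=0,
\]
and $U=0$ by \eqref{coercive}. The open cone $\Lambda$ thus contains a sector $\Sigma$ as claimed. Estimate \eqref{res_est} holds because the arc $\Sigma\cap\{|\lambda|=1\}$ is compact. The formula for $\partial_\lambda U$ follows by differentiating \eqref{resolvent}.
\end{proof}

\subsection{Pointwise bounds for the solution operator}
Let $\Gamma_t$ consist of the rays $\{|\arg\lambda|=\theta,\ |\lambda|\ge1/t\}$ and the arc $\Sigma\cap\{|\lambda|=1/t\}$, oriented upwards. We set
\[
E(t)\phi:=\frac1{2\pi\mathrm i}\int_{\Gamma_t}e^{\lambda t}\RR(\lambda)\phi\,\d\lambda.
\]
By the uniqueness in Lemma~\ref{lem:resolvent}, this does not depend on how $\phi$ is written as $f_0+Df_1$.

\begin{lemma}\label{lem:semigroup}
Let $k\in\{0,1\}$, $a\in[0,1]$, and $\phi=D^kf$ with $|f|\le x^a$. Then for $t,x>0$
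\begin{subequations}\label{semigroup}
\begin{align}
|E(t)\phi|&\lesssim_a(t+x)^{a-1}\left(1+\frac xt\right)^{\frac k4},\\
|DE(t)\phi|&\lesssim_a(t+x)^{a-1}\left(1+\frac xt\right)^{\frac{k+1}4}\left(\frac x{t+x}\right)^\beta.
\end{align}
\end{subequations}
In the sense of distributions in $x$,
\begin{equation}\label{integrated}
xE(t)\phi+\int_0^tp(D)E(s)\phi\,\d s=\phi.
\end{equation}
\end{lemma}

\begin{proof}
Put $b:=a-1+\frac k4$. Estimate \eqref{res_est} and scaling give
\begin{equation}\label{res_scaled}
|\RR(\lambda)\phi|(x)\lesssim_a|\lambda|^{-a}W_b(|\lambda|x)\qquad\text{for }\lambda\in\Sigma.
\end{equation}
Let $U_\lambda:=\RR(\lambda)(x\RR(\lambda)\phi)=-\partial_\lambda\RR(\lambda)\phi$, and first take $|\lambda|=1$. A second use of \eqref{res_est} yields $|U_\lambda|+\ell^{-1}|DU_\lambda|\lesssim_aW_b$. On $(0,1)$ it follows that
\[
p(D)U_\lambda=x\RR(\lambda)\phi-\lambda xU_\lambda=O(x^{1-\delta}).
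\]
As $1-\delta>\beta$, Lemma~\ref{lem:boundary} improves the bounds on $(0,1)$ to $|U_\lambda|\lesssim_a1$ and $|DU_\lambda|\lesssim_ax^\beta$. By scaling, for all $\lambda\in\Sigma$,
\[
|U_\lambda|\lesssim_a|\lambda|^{-a-1}(1+|\lambda|x)^b,\qquad
|DU_\lambda|\lesssim_a|\lambda|^{-a-1}(|\lambda|x)^\beta(1+|\lambda|x)^{b+\frac14-\beta}.
\]
Integration by parts gives $E(t)\phi=\frac1{2\pi\mathrm it}\int_{\Gamma_t}e^{\lambda t}U_\lambda\,\d\lambda$. On $\Gamma_t$ the right-hand sides above exceed their values at $|\lambda|=1/t$ by at most a power of $|\lambda|t$, while $e^{\lambda t}$ decays exponentially in $|\lambda|t$. This proves \eqref{semigroup}.

For $\mu>0$ we may replace every $\Gamma_t$ by $\Gamma_{2/\mu}$. By \eqref{res_scaled}, $\RR(\lambda)\phi=O(|\lambda|^{-3/4})$ as $|\lambda|\to\infty$, locally uniformly in $x$. The theorems of Fubini and Cauchy therefore give $\int_0^\infty e^{-\mu t}E(t)\phi\,\d t=\RR(\mu)\phi$. After pairing with a test function, both sides of \eqref{integrated} are continuous in $t>0$ and have the same Laplace transform. So they agree.
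\end{proof}

\subsection{Maximal regularity}
We turn to the problem
\begin{equation}\label{lin_cauchy}
x\partial_tv+p(D)v=f+g\quad\text{on }(0,T)\times(0,\infty),\qquad v(t,\cdot)\to v^{(0)}\quad\text{as }t\searrow0,
\end{equation}
where the limit is taken in the sense of distributions.

\begin{proposition}\label{prop:linear}
Let $T\in(0,\infty]$, $\eta\in[0,1]$, $v^{(0)}\in L^\infty$, and $\vertiii{f}^*_\eta+\vertiii{g}^\circ<\infty$. Then \eqref{lin_cauchy} has exactly one solution $v=S[v^{(0)},f,g]$ that is locally of class $C^{9/2}$ and for which $v/(1+x^{-\delta})$ is bounded. With
\[
M(t):=\size{v^{(0)}}_t+\sup_{0<s\le t}(s/t)^{\frac18}\vertii{f}^*_{s,\eta}+\vertiii{g}^\circ
\]
and constants independent of $\eta$ and $T$, it satisfies
\begin{equation}\label{maxreg}
|v(t,x)|\lesssim M(t)\left(1+\eta\ln(1+t/x)\right),\qquad[v]_{t,\eta}\lesssim M(t).
\end{equation}
\end{proposition}

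\begin{proof}
\emph{Uniqueness.} Let $v$ solve the problem with zero data and fix $t\in(0,T)$. The function $U_\lambda:=\int_0^te^{\lambda(t-s)}v(s,\cdot)\,\d s$ is tempered and solves $\lambda xU_\lambda+p(D)U_\lambda=-xv(t,\cdot)$. By \eqref{res_scaled} with $a\in\{1-\delta,1\}$, we have $U_\lambda\to0$ locally uniformly as $\lambda\to+\infty$. For a test function $\chi$, the entire function $\lambda\mapsto\int U_\lambda\chi\,\d x$ is thus bounded on the positive axis. It is also of exponential type and bounded for $\re\lambda\le0$. By the theorems of Phragm\'en--Lindel\"of and Liouville it vanishes. Hence $v=0$ on $(0,t)$.

\medskip
\emph{Pointwise bounds.} Define
\begin{equation}\label{duhamel}
v(t):=E(t)\left(xv^{(0)}\right)+\int_0^tE(t-s)(f+g)(s)\,\d s.
\end{equation}
We claim the first estimate in \eqref{maxreg} and
\begin{equation}\label{gradient}
|Dv(t,x)|\lesssim M(t)\,\varrho\,\omega_\eta.
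\end{equation}
By scaling and linearity we may take $t=1<T$ and $M(1)=1$. Split $f=f^\sharp+Df^\flat$, where
\[
f^\sharp(s,x):=\mathbf 1_{\{x<s\}}f(s,x),\qquad f^\flat(s,x):=\mathbf 1_{\{x>s\}}\int_s^xf(s,x')\frac{\d x'}{x'}.
\]
Since $\sigma<\frac34$, the definitions of the norms give, for $0<s<1$,
\[
|xv^{(0)}|\le x+x^{\frac78},\qquad|f^\sharp|\le s^{-\frac78}(\eta+x^\sigma),\qquad|f^\flat|\le s^{-\frac78}x^{\frac34},\qquad|g|\le s^{-\frac34}x.
\]
A function bounded by a sum of powers is a sum of functions each bounded by one of them, so Lemma~\ref{lem:semigroup} applies. All pairs $(k,a)$ occurring here satisfy $a+\frac k4\le1$, and $s^{-7/8}$ is integrable. Therefore the initial datum and the times $s\le\frac12$ contribute at most a constant to $|v(1,x)|$, and at most a multiple of $(1+x)^{1/4}\min\{1,x\}^\beta$ to $|Dv(1,x)|$.

For $s>\frac12$ we use instead $|f+g|\lesssim\eta+x^\sigma+x$, and apply Lemma~\ref{lem:semigroup} with $k=0$ and $a\in\{0,\sigma,1\}$. The integral $\int_0^1(r+x)^{a-1}\d r$ is at most $1/a$ if $a>0$, and equals $\ln(1+1/x)$ if $a=0$. This gives the first estimate in \eqref{maxreg}. For the derivative we need
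\[
I_a(x):=\int_0^1(r+x)^{a-1}\left(1+\frac xr\right)^{\frac14}\left(\frac x{r+x}\right)^\beta\d r.
\]
If $x\ge1$, then $I_a(x)\lesssim x^{1/4}$. If $x<1$, we split the integral at $r=x$ and use $a\ne\beta$ to get
\[
I_a(x)\lesssim x^a+x^\beta\int_x^1r^{a-1-\beta}\,\d r\lesssim x^{\min\{a,\beta\}}.
\]
Hence $\eta I_0+I_\sigma+I_1\lesssim\varrho\,\omega_\eta$, which proves \eqref{gradient}.

These estimates show that the integral in \eqref{duhamel} converges absolutely, with bounds that are locally uniform in $x$ and uniform for bounded $t$. The pairing of $(f+g)(s)$ with a test function is $O(s^{-3/4})$ as $s\searrow0$. By \eqref{integrated} and Fubini's theorem,
\[
xv(t)+\int_0^tp(D)v\,\d s=xv^{(0)}+\int_0^t(f+g)\,\d s
\]
in the sense of distributions. Thus $v$ is a distributional solution of \eqref{lin_cauchy}.

\medskip
\emph{H\"older bounds.} Fix $(t,x)$ and put $\phi:=v^{t,x}$ and $\psi:=\varrho^{-4}(f+g)^{t,x}$. These functions satisfy \eqref{chart}. Note that $g^{t,x}=0$ if $x\le t$, that $\omega_\eta\ge1$ otherwise, and that $t^{1/8}M(t)$ is nondecreasing. So \eqref{gradient} and the last remark of Section~\ref{ssec:norms} give
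\[
\vertii{\partial_\xi\phi}_{C^0(Q_{1/2})}+\vertii{\psi}_{C^{1/2}(Q_{1/2})}\lesssim M(t)\,\omega_\eta.
\]
Take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\int\chi=1$, and test \eqref{chart} with $e^{-\xi/\varrho}\chi$. Since $p(0)=0$, we obtain $|\frac{\d}{\d\tau}\int\phi\chi\,\d\xi|\lesssim M(t)\omega_\eta$. The oscillation of $\phi$ on $Q_{1/2}$ is therefore at most a multiple of $M(t)\omega_\eta$. Constants solve the homogeneous equation, so we may apply \eqref{schauder} to $\phi-\phi(0,0)$. This yields the local regularity and the second estimate in \eqref{maxreg}.
\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

\subsection{Two propositions and the proofs of the theorems}\label{ssec:nonmain}
To cover both theorems we consider
\begin{equation}\label{perturbed}
x\partial_tv=\mu\left(-p(D)v+\NN(v)+\PP(v)\right),\qquad v(t,\cdot)\to v^{(0)}\quad\text{as }t\searrow0,
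\end{equation}
with a complex parameter $\mu$. Solutions are locally of class $C^{9/2}$, and the datum is attained in the sense of distributions. Here $\PP(v)$ is a \emph{lower-order perturbation}, by which we mean a finite sum of terms
\begin{equation}\label{lower}
b(x)(1+v)^{-l}(D^{j_1}v)\cdots(D^{j_k}v),\qquad k,l\ge0,\quad j_1,\dots,j_k\ge1,\quad j_1+\dots+j_k\le3.
\end{equation}
The coefficients $b$ are real, bounded together with all their $D$-derivatives, and zero on some interval $(0,L]$. We distinguish two settings:
\begin{itemize}
\item[(A)] $\PP=0$, $\vartheta=0$, and $T=\infty$;
\item[(B)] $\PP$ is arbitrary, $\vartheta>0$, and $0<T\ll_{\PP,\vartheta}1$; in particular $2T\le L$.
\end{itemize}

\begin{proposition}\label{prop:wellposed}
There are $\eps_0,\eps_1,\mu_0\in(0,\frac12)$, depending only on $n$, such that the following holds in setting {\rm(A)}, and in setting {\rm(B)} if $\vartheta\le\eps_0$.
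\begin{itemize}
\item[(a)] For $\mu=1$ and $T'\le T$, problem \eqref{perturbed} has at most one real solution on $(0,T')$ with $|v|\le\eps_1$.
\item[(b)] If $v^{(0)}$ is real and $\vertii{v^{(0)}}_{L^\infty}\le\eps_0$, there is a holomorphic map $\mu\mapsto v_\mu\in\UU$ on $\{|\mu-1|<\mu_0\}$ such that $v_\mu$ solves \eqref{perturbed} and is real for real $\mu$. Moreover,
\begin{equation}\label{apriori}
|v_\mu|\le\tfrac12\eps_1\qquad\text{and}\qquad\vertii{v_\mu}_{t,0}\lesssim\size{v^{(0)}}_t+\vartheta\quad\text{for }0<t<T.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:converge}
There are $\eps_2,c>0$, depending only on $n$, with the following property. Let $v$ solve \eqref{eq_v} on $\{t\in\CC:|t-1|<\mu_0\}\times(0,1)$, with $v,\dots,D^4v$ continuous and holomorphic in $t$. Suppose that
\[
|v|+x^{-\sigma}|Dv|\le M\le\eps_2.
\]
Then there is a holomorphic function $\bar v$ on $\{|t-1|<2c,\ |x_1|<2c,\ |x_2|<(2c)^\beta\}$ such that $|\bar v|\lesssim M$ and $v(t,x)=\bar v(t,x,x^\beta)$ for $|t-1|<2c$ and $0<x<2c$.
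\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\eps\ll1$ and $v^{(0)}:=-u^{(0)}/(1+u^{(0)})$, so that $\size{v^{(0)}}_t\le2\size{u^{(0)}}_t$. Apply Proposition~\ref{prop:wellposed} in setting (A) and put $u:=-v_1/(1+v_1)$. This is a classical solution with the bound in (a). The constant $C$ obtained in this proof does not depend on $\eps$, so we may assume $C\eps\le\frac12\eps_1$. Then $|u|\le C\eps$ implies $|v|\le\eps_1$, and uniqueness follows from Proposition~\ref{prop:wellposed}(a).

For real $\mu$, the function $v_\mu(t/\mu,x)$ solves \eqref{perturbed} with parameter $1$. By uniqueness,
\begin{equation}\label{trick}
v_\mu(t_0,x)=v_1(\mu t_0,x).
\end{equation}
Fix $t_0>0$ and set $\tilde v(\mu,x):=v_\mu(t_0,t_0x)$ for complex $\mu$ with $|\mu-1|<\mu_0$ and for $0<x<1$. The functions $\tilde v,\dots,D^4\tilde v$ are continuous, and they are holomorphic in $\mu$. By \eqref{apriori}, $|\tilde v|+x^{-\sigma}|D\tilde v|\lesssim\size{u^{(0)}}_{t_0}$. By \eqref{trick} and scale invariance, $\tilde v$ solves \eqref{eq_v} with $\mu$ as the time variable when $\mu$ is real. By the identity theorem it does so for complex $\mu$ as well. Proposition~\ref{prop:converge} provides $\bar v$, and (b) holds with
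\[
\bar u(t,x_1,x_2):=-\frac{\bar v}{1+\bar v}\left(t/t_0,\ x_1/t_0,\ x_2/t_0^\beta\right).
\]

Write $\bar u=\sum_{j,k}\bar u_{jk}(t)x_1^jx_2^k$ and $u_i:=\sum_{j+\beta k=i}\bar u_{jk}$. As $K$ is discrete, the $u_i(t)$ are determined by the asymptotics of $u(t,\cdot)$ at $x=0$. They are therefore real, independent of $t_0$, and analytic on $(0,\infty)$. Cauchy's estimates give
\[
\left|\frac{\d^l\bar u_{jk}}{\d t^l}(t_0)\right|(ct_0)^{l+j+\beta k}\lesssim l!\,2^{-j-\beta k}\size{u^{(0)}}_{t_0}.
\]
Summation over $j$ and $k$ proves \eqref{series} and \eqref{coeff}. If $x\le ct$, we obtain \eqref{remainder} from \eqref{coeff} and $(x/ct)^i\le(x/ct)^{N_0}$ for $i\ge N_0$. If $x>ct$, the same inequality holds for $i\le N_0$, and we estimate $u$ and the partial sum separately.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
\emph{Reduction to setting {\rm(B)}.} Let $G^{(0)}:=(1+u^{(0)})^{-1}$ and $0<\vartheta\le\eps_0$. We mollify $G^{(0)}(\max\{x,x_0\})$ in the variable $\ln x$, with $x_0>0$ small. This gives a smooth function $\bar G$ with $|G^{(0)}/\bar G-1|\le\vartheta$ that is constant near $x=0$, bounded below, and bounded together with all its $D$-derivatives. Define
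\[
\tilde x^{\frac14}:=\frac14\int_0^x\bar G(x')\,(x')^{-\frac34}\,\d x'=x^{\frac14}\int_0^1\bar G(s^4x)\,\d s,\qquad\tilde D:=\tilde x\partial_{\tilde x}.
\]
Then $D=\chi\tilde D$ with $\chi:=\bar G\,(x/\tilde x)^{1/4}$. The functions $\chi$ and $1/\chi$ are bounded with all their $D$-derivatives. Near $x=0$ we have $\chi=1$ and $\tilde x=\bar G(0)^4x$.

Write $G=\bar G(1+v)$, and let $\tilde\MM$ be the operator $\MM$ with $\tilde D$ in place of $D$. Since $\MM$ is homogeneous of degree $-3$, the Leibniz rule gives
\[
\MM\left(\bar G(1+v)\right)=\bar G^{-3}\chi^4\left(\tilde\MM(1+v)+\PP(v)\right),
\]
where $\PP$ is of the form \eqref{lower} in the variable $\tilde x$. Indeed, the terms with four derivatives on $v$ are exactly those of $\tilde\MM(1+v)$, and the identity holds with $\PP=0$ near $x=0$. As $x\bar G^4\chi^{-4}=\tilde x$, equation \eqref{eq_G} is equivalent to \eqref{perturbed} in the variable $\tilde x$, with $\mu=1$ and $|v^{(0)}|\le\vartheta$.

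\medskip
\emph{Conclusion.} Proposition~\ref{prop:wellposed} yields a solution $G_\vartheta$ on an interval $(0,T_\vartheta)$ with $|G_\vartheta/G^{(0)}-1|\lesssim\vartheta$. We fix one $\vartheta\ll1$, together with its $\bar G$, and set $T:=\frac12T_\vartheta$. For $\vartheta'<\vartheta$ we have $|G_{\vartheta'}/\bar G-1|\le\eps_1$, so $G_{\vartheta'}=G_\vartheta$ for small times by Proposition~\ref{prop:wellposed}(a). Hence $G_\vartheta(t,\cdot)\to G^{(0)}$ uniformly as $t\searrow0$. The identity \eqref{trick} holds for $t_0<T$ and shows continuity in $L^\infty$ at positive times.

Suppose that another solution in $C([0,T);L^\infty)$ agrees with ours up to a time $t_*\in[0,T)$. By \eqref{apriori} and continuity it satisfies $|v|\le\eps_1$ slightly beyond $t_*$, so it agrees with ours there too. This proves uniqueness.

Finally, $\PP$ vanishes for $\tilde x<t_0<T$. The preceding proof therefore applies to $v_\mu(t_0,t_0\tilde x)$. Near the contact line $1+u=\bar G(0)^{-1}(1+v)^{-1}$ and $\tilde x=\bar G(0)^4x$, so we obtain (b), and then (c), with new constants.
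\end{proof}

\subsection{Nonlinear estimates}

\begin{lemma}\label{lem:nonlinear}
There is $r_0>0$, depending only on $n$, such that uniformly in $\eta\in[0,1]$
\begin{equation}\label{non_1}
\vertii{p(D)v}^*_{t,\eta}\lesssim\vertii{v}_{t,\eta},\qquad\text{and}\qquad\vertii{\NN(v)}^*_{t,\eta}\lesssim\vertii{v}_{t,1}\vertii{v}_{t,\eta}\quad\text{if }\vertii{v}_{t,1}\le r_0.
\end{equation}
In both settings, $\NN$ and $\PP$ are holomorphic on the ball of radius $r_0$ in $\UU$, with respect to the norms $\vertiii{\cdot}^*_0$ and $\vertiii{\cdot}^\circ$ in the target. On this ball
\begin{equation}\label{non_2}
\vertiii{\NN(v)-\NN(\hat v)}^*_0+\vertiii{\PP(v)-\PP(\hat v)}^\circ\lesssim\left(\vertiii{v}_0+\vertiii{\hat v}_0+\vartheta\right)\vertiii{v-\hat v}_0.
\end{equation}
Furthermore, $\vertiii{\PP(v)}^\circ\le\vartheta$ whenever $\vertiii{v}_1\le r_0$.
\end{lemma}

\begin{proof}
We have $\vertii{v^{t,x}}_{C^{9/2}(Q_{1/4})}\lesssim\vertii{v}_{t,1}\le\vertii{v}_{t,\eta}$, and in particular $|D^jv|\lesssim\varrho^j\vertii{v}_{t,1}$ for $j\le4$. Since $p(0)=0$ and $\varrho\ge1$, the $C^{1/2}$-norm of $\varrho^{-4}p(\varrho\partial_\xi)v^{t,x}$ is at most a multiple of $\omega_\eta[v]_{t,\eta}$. For $x>t$, the integral $\int_t^xp(D)v\,\frac{\d x'}{x'}$ is a sum of boundary terms with at most three derivatives, so it is $O(\varrho^3\vertii{v}_{t,1})$. This proves the first estimate in \eqref{non_1}.

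Next we claim
\begin{subequations}\label{multi}
\begin{align}
\vertii{v_1v_2}_{t,\eta}&\lesssim\vertii{v_1}_{t,1}\vertii{v_2}_{t,\eta}+\vertii{v_1}_{t,\eta}\vertii{v_2}_{t,1},\label{multi_a}\\
\vertii{p_1(D)B}^*_{t,\eta}&\lesssim\vertii{v_1}_{t,1}\vertii{v_2}_{t,1}\vertii{v_3}_{t,\eta}\qquad\text{for }B:=v_1(Dv_2)(Dv_3).\label{multi_b}
\end{align}
\end{subequations}
For \eqref{multi_a}, write $v_1v_2-c_1c_2=(v_1-c_1)v_2+c_1(v_2-c_2)$ with $c_j=v_j(t,x)$, and use that $C^{9/2}$ is an algebra. In a chart, every term of $p_1(D)B$ has at most four derivatives, at least one of which falls on $v_3$. This gives the H\"older part of \eqref{multi_b}. For the integral part we use
\[
\int_t^xp_1(D)B\,\frac{\d x'}{x'}=\Big[DB+p_1'(0)B\Big]_t^x+p_1(0)\int_t^xB\,\frac{\d x'}{x'}.
\]
For $x\ge t$, the functions $B$ and $DB$ are bounded by multiples of $(x/t)^{1/2}\prod_j\vertii{v_j}_{t,1}$ and $(x/t)^{3/4}\prod_j\vertii{v_j}_{t,1}$, respectively. So \eqref{multi_b} holds.

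By \eqref{multi_a}, $\vertii{v^k}_{t,\eta}\le C^k\vertii{v}_{t,1}^{k-1}\vertii{v}_{t,\eta}$ for $k\ge1$. We expand $\Theta(v)$ and $(1+v)^{-5}$ in powers of $v$. Then \eqref{multi} shows that $\NN$ is a convergent series of bounded homogeneous polynomials of degree at least two, and all assertions on $\NN$ follow.

In a chart, with $\phi=v^{t,x}$, the term \eqref{lower} multiplied by $\varrho^{-4}$ becomes
\begin{equation}\label{lower_chart}
\varrho^{j_1+\dots+j_k-4}\,b^{t,x}(1+\phi)^{-l}(\partial_\xi^{j_1}\phi)\cdots(\partial_\xi^{j_k}\phi).
\end{equation}
It vanishes on $Q_{1/2}$ unless $x\ge L/2$, and in that case the first factor is at most $\varrho^{-1}\le(2t/L)^{1/4}$. Expanding $(1+\phi)^{-l}$, we see that $\PP$ is holomorphic, with norm and Lipschitz constant $\lesssim_\PP T^{1/4}$. This is at most $\vartheta$ for $T\ll_{\PP,\vartheta}1$.
\end{proof}

\subsection{Uniqueness and existence}

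\begin{proof}[Proof of Proposition~\ref{prop:wellposed}{\rm(a)}]
Let $\vartheta\le\eps_0\le\eps_1\ll1$, and let $v$ be a solution on $(0,T')$ with $|v|\le\eps_1$. All norms refer to this interval. The main point is to show that $v$ is small in $\UU$.

\medskip
\emph{Interior estimates.} We first prove $\vertiii{v}_1\lesssim\eps_1$. Fix $(t,x)$ and put $\phi:=v^{t,x}\in C^{9/2}(Q_{1/2})$. For a cylinder $\zeta+Q_r\subset Q_{1/2}$, the function $\hat\phi(\tau,\xi):=\phi(\zeta+(r^4\tau,r\xi))$ solves on $Q_1$ an equation of the form \eqref{chart}, with $\varrho/r$ in place of $\varrho$. The part of the right-hand side $\psi$ that comes from $\NN$ is a linear combination, with bounded constant coefficients, of terms
\[
\left((1+\hat\phi)^{-4}-1\right)\partial_\xi^j\hat\phi\qquad\text{and}\qquad(1+\hat\phi)^{-l}(\partial_\xi^{j_1}\hat\phi)\cdots(\partial_\xi^{j_k}\hat\phi),
\]
where $j\le4$, $k\ge2$, and $j_1+\dots+j_k\le4$. The $C^{1/2}$-norm of such a term is bounded by a sum of products of at least two norms $\vertii{\partial_\xi^j\hat\phi}_{C^\theta}$ whose orders $j+\theta$ add up to at most $\frac92$. By \eqref{interpol} it is at most a multiple of $\eps_1\vertii{\hat\phi}_{C^{9/2}}$. In the same way, using the small first factor in \eqref{lower_chart}, the part that comes from $\PP$ has norm at most $\vartheta(1+\vertii{\hat\phi}_{C^{9/2}})$ if $T\ll_{\PP,\vartheta}1$. We apply \eqref{schauder} and \eqref{interpol} and scale back to obtain
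\begin{equation}\label{absorb}
r^{\frac92}\{\phi\}_{\zeta+Q_{r/2}}\lesssim\eps_1r^{\frac92}\{\phi\}_{\zeta+Q_r}+\eps_1.
\end{equation}

The first term on the right is absorbed as in \cite{simon}. Let $J$ be the supremum of the left-hand side of \eqref{absorb} over all $\zeta+Q_r\subset Q_{1/2}$. It is finite. Given such a cylinder and $\zeta'\in\zeta+Q_{r/2}$, we have $\zeta'+Q_{r/2}\subset Q_{1/2}$. Hence $r^{9/2}\{\phi\}_{\zeta'+Q_{r/4}}\lesssim J$, and \eqref{absorb} gives $r^{9/2}\{\phi\}_{\zeta'+Q_{r/8}}\lesssim\eps_1J+\eps_1$. Any two points of $\zeta+Q_{r/2}$ are joined by a chain of boundedly many points in which neighbors share a cylinder $\zeta'+Q_{r/8}$. Thus $J\lesssim\eps_1J+\eps_1$, that is, $J\lesssim\eps_1$. The choice $\zeta=0$, $r=\frac12$ and \eqref{interpol} yield $\vertiii{v}_1\lesssim\eps_1$.

\medskip
\emph{Decay towards the contact line.} For $\eta\in(0,1]$ we have $\vertiii{v}_\eta\le2\eta^{-1}\vertiii{v}_1<\infty$. Also $|v^{(0)}|\le\eps_1$, since $v^{(0)}$ is the weak limit of $v(t,\cdot)$. By Lemma~\ref{lem:nonlinear} and the uniqueness in Proposition~\ref{prop:linear}, $v=S[v^{(0)},\NN(v),\PP(v)]$. The bound $|v|\le\eps_1$, the second estimate in \eqref{maxreg}, and \eqref{non_1} give
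\[
\vertiii{v}_\eta\lesssim\eps_1+\eps_1\vertiii{v}_\eta
\]
with a constant independent of $\eta$. We absorb the last term and let $\eta\searrow0$. This shows $\vertiii{v}_0\lesssim\eps_1$.

\medskip
\emph{Conclusion.} For two such solutions $v$ and $\hat v$ with the same datum, \eqref{maxreg} with $\eta=0$ and \eqref{non_2} give $\vertiii{v-\hat v}_0\lesssim\eps_1\vertiii{v-\hat v}_0$. Hence $v=\hat v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wellposed}{\rm(b)}]
With $\eps_1$ now fixed, consider the map
\[
\Psi_\mu(v):=S\left[v^{(0)},\ (1-\mu)p(D)v+\mu\NN(v),\ \mu\PP(v)\right]
\]
on the closed ball of radius $r<\min\{r_0,\frac12\eps_1\}$ in $\UU$. Its fixed points solve \eqref{perturbed}. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:nonlinear}, its Lipschitz constant is at most a multiple of $\mu_0+r+\eps_0$, and $\vertiii{\Psi_\mu(0)}_0\lesssim\eps_0$. We choose $\mu_0,r\ll1$ and then $\eps_0\ll r$. Then $\Psi_\mu$ maps the ball to itself with Lipschitz constant at most $\frac12$. The iterates starting from zero are holomorphic in $\mu$ and real for real $\mu$. They converge uniformly in $\mu$, so the fixed point $v_\mu$ has the same properties.

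For $\mu_0,r\ll1$, estimates \eqref{maxreg} and \eqref{non_1} also give
\[
t^{\frac18}\vertii{v_\mu}_{t,0}\le Ct^{\frac18}\left(\size{v^{(0)}}_t+\vartheta\right)+\frac12\sup_{0<s\le t}s^{\frac18}\vertii{v_\mu}_{s,0}.
\]
The right-hand side is finite and nondecreasing in $t$. So we may take the supremum over $(0,t]$ on the left and absorb the last term. This proves \eqref{apriori}.
\end{proof}

\subsection{Convergence of the singular expansion}

\begin{proof}[Proof of Proposition~\ref{prop:converge}]
\emph{The first two coefficients.} The function $w=\frac13(1-(1+v)^{-3})$ solves \eqref{eq_w}, and $|w|+x^{-\sigma}|Dw|\lesssim M$. Put $\kappa:=\min\{1,2\sigma\}$, which is larger than $\beta$. For $|t-1|<\frac12\mu_0$, Cauchy's estimate gives $|x\partial_t\Phi(w)|\lesssim Mx$, and we have $|Dw|^2\lesssim M^2x^{2\sigma}$. By Lemma~\ref{lem:boundary},
\[
w=w_0(t)+w_\beta(t)x^\beta+\tilde w,\qquad|w_0|+|w_\beta|\lesssim M,\qquad|\tilde w|+|D\tilde w|\lesssim Mx^\kappa.
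\]
The functions $w_0$ and $w_\beta$ are holomorphic for $|t-1|<\frac12\mu_0$, being the uniform limits of $w$ and $x^{-\beta}(w-w_0)$ as $x\searrow0$.

\medskip
\emph{One integral equation on two sets.} For $c_1\in(0,1]$ to be chosen, let
\begin{align*}
\Omega&:=\left\{(t,x_1,x_2)\in\CC^3:\ |t-1|+|x_1|/c_1<\tfrac14\mu_0,\ |x_2|<1\right\},\\
\Omega_0&:=\left\{(t,x,x^\beta)\in\Omega:\ x>0\right\}.
\end{align*}
Both sets are mapped into themselves by $\pi_s(t,x_1,x_2):=(t,e^{-s}x_1,e^{-\beta s}x_2)$ for $s\ge0$. The weight $d:=|x_1|+|x_2|^{1/\beta}$ satisfies $d\le2$ and $d\circ\pi_s=e^{-s}d$. Let $X$ be the Banach space of holomorphic maps $\phi=(\phi_1,\phi_2):\Omega\to\CC^2$ with finite norm $\vertii{\phi}:=\sup d^{-\kappa}|\phi|$. Let $X_0$ be the corresponding space of continuous maps on $\Omega_0$ that are holomorphic in $t$. On either space we set
\[
a^\phi:=w_0+w_\beta x_2+\phi_1,\qquad b^\phi:=\beta w_\beta x_2+\phi_2,\qquad B^\phi:=\frac{(b^\phi)^2}{1-3a^\phi},
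\]
and
\[
\TT\phi:=-\int_0^\infty\left(\mathbf H_4(s)\left(x_1\partial_t\Phi(a^\phi)\right)\circ\pi_s+\mathbf H_2(s)\,B^\phi\circ\pi_s\right)\d s.
\]
By \eqref{variation}, the pair $(\tilde w,D\tilde w)$ is a fixed point of $\TT$ in $X_0$. Its norm is at most a multiple of $M$.

\medskip
\emph{Contraction.} The following estimates hold on both spaces. Let $r\ll1$ and $M\ll r$, and take $\phi,\hat\phi$ of norm at most $r$. Then $|a^\phi|+|b^\phi|\lesssim r$, and likewise for $\hat\phi$. With $\Delta:=\Phi(a^\phi)-\Phi(a^{\hat\phi})$ we have
\[
|\Delta|\lesssim\vertii{\phi-\hat\phi}\,d^\kappa,\qquad|B^\phi-B^{\hat\phi}|\lesssim r\vertii{\phi-\hat\phi}\,d^\kappa.
\]
If $(t,x_1,x_2)$ lies in $\Omega$ or in $\Omega_0$, then $\pi_s(t',x_1,x_2)$ lies in the same set whenever $|t'-t|\le(1-e^{-s})|x_1|/c_1$. Cauchy's estimate on this disc gives
\[
\left|(x_1\partial_t\Delta)\circ\pi_s\right|\lesssim c_1\frac{e^{-s}}{1-e^{-s}}\,e^{-\kappa s}\,\vertii{\phi-\hat\phi}\,d^\kappa,
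\]
which is trivially true for $x_1=0$. The singularity at $s=0$ is cancelled by the factor $\min\{s,1\}$ in \eqref{kernels}. The integrals converge at infinity because $\kappa>\beta$. Hence
\[
\vertii{\TT\phi-\TT\hat\phi}\lesssim(c_1+r)\vertii{\phi-\hat\phi}.
\]
For $\phi=0$ we use that $w_0$ and $w_\beta$ are bounded by a multiple of $M$ on the larger disc $|t-1|<\frac12\mu_0$. This gives
\[
|x_1\partial_t\Phi(a^0)|+|B^0|\lesssim M|x_1|+M^2|x_2|^2\lesssim Md^\kappa,
\]
since $\kappa\le\min\{1,2\beta\}$. So $\vertii{\TT0}\lesssim M$. The same bounds provide integrable majorants for the integrand, and thus $\TT$ preserves continuity and holomorphy.

We now fix $c_1,r\ll1$ and then $\eps_2\ll r$. Then $\TT$ is a contraction of the closed ball of radius $r$, both in $X$ and in $X_0$.

\medskip
\emph{Identification.} Let $\phi\in X$ be the fixed point. It satisfies $\vertii{\phi}\lesssim M$. Its restriction to $\Omega_0$ is a fixed point in the ball of $X_0$, and so is $(\tilde w,D\tilde w)$. The two coincide, which means that $w(t,x)=a^\phi(t,x,x^\beta)$ on $\Omega_0$. The function $\bar v:=\Phi(a^\phi)$ is holomorphic on $\Omega$ and satisfies $|\bar v|\lesssim M$. For $c\ll1$ the set $\Omega$ contains the required polydisc.
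\end{proof}

\end{document}
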